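\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\par\rightline{$\Box$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\centerline{\LARGE\bf Heat Invariants Determine Symmetric Spaces}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the inverse problem for heat kernel asymptotics on symmetric spaces. We prove that a closed Riemannian manifold whose Lichnerowicz Laplacian has, on every tensor bundle, the heat invariants of a locally symmetric space is locally isometric to that space. Nothing is assumed about the dimension, the rank, the number of de Rham factors or the signs of their curvatures. In particular, these spectra determine every simply connected compact symmetric space among all closed manifolds. The proof inverts the generating function for the heat invariants and reconstructs the holonomy representation from it.
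\end{abstract}

\section{Introduction}

On a general manifold only the first few heat invariants are known in a usable form \cite{sakai71,gilkey75,vassilevich03}. On a symmetric space all of them, for all homogeneous bundles, are contained in a single generating function found by Avramidi \cite{avramidi07,avramidi09}. The main geometric reason for computing heat invariants is to recognize a space from its spectra, so one would like to know whether this generating function characterizes the space it comes from.

The question has two parts. The first is whether heat invariants detect the condition $\nabla\Rm=0$. Donnelly \cite{donnelly74} proved this for Einstein spaces, and Gilkey \cite{gilkey77} proved it in general by using a family of operators on $1$-forms. The second is whether they tell {\it which} symmetric space is present. The results known to us concern real and complex space forms \cite{patodi70,tanno73,gilkeysacks75,liu26}, or compare irreducible spaces of classical type with each other \cite{pujahari26}; the last paper asks how far heat invariants determine a symmetric space in general. The scalar invariants do not suffice, since it is well known that $S^3\times H^3$ has the same ones as $\RR^6$.

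We settle both parts for the Lichnerowicz Laplacian, the standard extension of the Hodge Laplacian to all tensors. Our main result, Theorem \ref{main}, says that {\it its heat invariants determine every closed locally symmetric space up to local isometry among all closed Riemannian manifolds}. On the way we show that differential forms alone detect local symmetry of K\"ahler and of non-negatively curved manifolds, and that parallel gauge curvature is also detected.

\section{Laplacians on Tensor Bundles}

\subsection{Twisted Tensor Bundles}

Let $M$ be a closed connected Riemannian manifold of dimension $n$ with tangent bundle $T$. Indices $a,b,\dots$ refer to an orthonormal frame and are summed when repeated. The curvature tensor $\Rm$ is defined by $[\nabla_a,\nabla_b]v_c=R_{abcd}v_d$. The Ricci tensor $\Ric$ is $R_{ac}=R_{abcb}$, and $s=R_{aa}$ is the scalar curvature, positive on spheres.

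A {\it tensor bundle} $\mathcal T$ of order $m\ge0$ is the bundle of $m$-tensors of a given Young symmetry type, or a direct sum of such bundles. Its character $\chi_{\mathcal T}$ is a symmetric polynomial in the eigenvalues of $h\in SO(n)$. Every symmetric polynomial is a linear combination of these characters.

Let $\Sigma_{ab}$ be the generators of $\mathfrak{so}(n)$ acting on $\mathcal T$, so that a skew matrix $Y$ acts as $\frac12Y_{ab}\Sigma_{ab}$. Put
\begin{equation}
q=-\tfrac14R_{abcd}\Sigma_{ab}\Sigma_{cd}\,.
\label{q}
\end{equation}
The Lichnerowicz Laplacian is $L=\nabla^*\nabla+q$. On $T$ we have $q=\Ric$, and on forms $L$ is the Hodge Laplacian.

More generally, let $\mathcal W$ be a Hermitian bundle with a unitary connection of curvature $\mathcal F$. The bundle $\mathcal V=\mathcal T\otimes\mathcal W$ has curvature $\Omega_{ab}=\frac12R_{abcd}\Sigma_{cd}+\mathcal F_{ab}$, and we set
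\[
L=\nabla^*\nabla+Q\,,\qquad Q=q-\tfrac12\Sigma_{ab}\mathcal F_{ab}\,.
\]
The {\it heat invariants} $A_k(\mathcal V)$ are normalized by the volume:
\begin{equation}
\Tr e^{-tL}\sim(4\pi t)^{-n/2}\vol(M)\sum_{k\ge0}t^kA_k(\mathcal V)\,.
\end{equation}
They extend by linearity to virtual bundles. An integer stands for the trivial bundle of that rank.

\subsection{Heat Invariants of Low Order}

A bar denotes the average over $M$. For skew endomorphisms put $(U,U')=-\tr UU'$. Let $(\delta\Omega)_b=\nabla_a\Omega_{ab}$ and
\[
|\Omega|^2=(\Omega_{ab},\Omega_{ab}),\quad
\Ric(\Omega)=R_{ab}(\Omega_{ac},\Omega_{bc}),\quad
\Rm(\Omega)=R_{abcd}(\Omega_{ab},\Omega_{cd}).
\]
The same notation is used for a real $2$-form $Y$, with the ordinary product of components. The Bianchi and Ricci identities give the Weitzenb\"ock formula
\begin{equation}
\overline{|\nabla\Omega|^2}
=\overline{2|\delta\Omega|^2-2\Ric(\Omega)+\Rm(\Omega)
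+4\tr\Omega_{ab}\Omega_{bc}\Omega_{ca}}\,.
\label{weitz}
\end{equation}

We need the following invariants of weight six:
\begin{gather*}
D_1=|\nabla\Rm|^2,\qquad D_2=|\nabla\Ric|^2,\qquad
D_3=\tfrac12|\nabla_aR_{bc}-\nabla_bR_{ac}|^2,\\
I_1=R_{ab}R_{bc}R_{ca},\qquad I_2=R_{ab}R_{cd}R_{acbd},\qquad
I_3=R_{ab}R_{acde}R_{bcde},\\
I_4=R_{abcd}R_{cdef}R_{efab},\qquad I_5=R_{abde}R_{bcef}R_{cafd}.
\end{gather*}
If $s$ is constant, then
\begin{equation}
\overline{I_2}=\overline{I_1+D_2-D_3}\,,\qquad
4\overline{I_5}=\overline{D_1-4D_3+2I_3-I_4}\,.
\label{rel}
\end{equation}
The first identity is obtained by integrating $\nabla_aR_{bc}\nabla_bR_{ac}$ by parts. The second is (\ref{weitz}) for the tangent bundle, where $|\delta\Omega|^2=2D_3$.

We now recall the formulas of Sakai \cite{sakai71} and Gilkey \cite{gilkey75}; see also \cite{vassilevich03}. Put $B=5s^2-2|\Ric|^2+2|\Rm|^2$. Then $A_0(\mathcal V)=\rk\mathcal V$, $A_1(1)=\bar s/6$, and
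\begin{equation}
360A_2(\mathcal V)=\overline{B\rk\mathcal V-30|\Omega|^2+\tr(180Q^2-60sQ)}\,.
\label{a2}
\end{equation}
If $s$ is constant, $45360\,A_3(1)$ is the average of
\begin{equation}
-7D_1-26D_2-36I_1+20I_2-8I_3+24I_4+35s^3-42s|\Ric|^2+42s|\Rm|^2,
\label{a30}
\end{equation}
and $360\,[A_3(\mathcal V)-A_3(1)\rk\mathcal V]$ is the average of
\begin{multline}
|\nabla\Omega|^2+4|\delta\Omega|^2-2\Ric(\Omega)-3\Rm(\Omega)-5s|\Omega|^2-B\tr Q\\
-30\tr\left(\nabla_aQ\nabla_aQ+2Q^3+Q\Omega_{ab}\Omega_{ab}-sQ^2\right).
\label{a3}
\end{multline}
To obtain (\ref{a3}) from Gilkey's formula we have integrated by parts and removed the term $-12\tr\Omega_{ab}\Omega_{bc}\Omega_{ca}$ by (\ref{weitz}).

\subsection{Traces in Virtual Bundles}

Define the virtual bundles
\begin{gather*}
\mathcal E_1=T-n,\qquad
\mathcal E_2=\Lambda^2T-(n-2)T+\tfrac12n(n-3),\\
\mathcal E_3=(T-n)^{\otimes2},\qquad
\mathcal E_4=(T-n)^{\otimes3}.
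\end{gather*}
Their characters vanish at the identity to orders $2,4,4,6$. Hence a product of at most three generators has zero trace in $\mathcal E_2$ and $\mathcal E_3$, and a product of at most five has zero trace in $\mathcal E_4$.

\begin{proposition}\label{traces}
For any algebraic curvature tensor and any $Y\in\mathfrak{so}(n)$ we have, in $\mathcal E_2$,
\begin{gather*}
\tr q^2=s^2-4|\Ric|^2+|\Rm|^2,\qquad
-\tr qY^2=s|Y|^2-4\Ric(Y)+\Rm(Y),\\
\tr q^3=3s|\Ric|^2-8I_1-6I_2+6I_3-I_4;
\end{gather*}
in $\mathcal E_3$,
\begin{gather*}
\tr q^2=2s^2+4|\Rm|^2,\qquad -\tr qY^2=2s|Y|^2+4\Rm(Y),\\
\tr q^3=6s|\Ric|^2+24I_3-8I_5;
\end{gather*}
and in $\mathcal E_4$, $\ \tr q^3=6s^3+36s|\Rm|^2+48I_4$.
\end{proposition}

\proof
On $T^{\otimes m}$ we have $q=\sum_i\Ric_i-2\sum_{i<j}\mathcal R_{ij}$. Here the subscripts label the tensor slots, and $\mathcal R$ has the matrix $\mathcal R_{ab,cd}=R_{acbd}$. The trace of a product in $(T-n)^{\otimes m}$ is the sum of those terms of its trace in $T^{\otimes m}$ that involve every slot.

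The matrix $\mathcal R$ is skew in each slot, so its partial trace against a symmetric matrix vanishes. The remaining terms with $\mathcal R$ are
\begin{gather*}
\tr\mathcal R_{12}^2=|\Rm|^2,\qquad \tr\Ric_1\mathcal R_{12}^2=I_3,\qquad
\tr\mathcal R_{12}^3=I_5,\\
\tr\mathcal R_{12}Y_1Y_2=\Rm(Y),\qquad
\tr\mathcal R_{12}\mathcal R_{23}\mathcal R_{13}=-I_4 .
\end{gather*}
This gives the formulas for $\mathcal E_3$ and $\mathcal E_4$.

For $\mathcal E_2$ choose a frame in which $\Ric$ is diagonal, with eigenvalues $r_a$. In the basis $e_a\wedge e_b$, $a<b$, the operator $q$ is the diagonal matrix $r_a+r_b$ minus twice the matrix $R_{abcd}$. The four terms of the binomial expansion of $\tr_{\Lambda^2}q^3$ are
\[
(n-4)I_1+3s|\Ric|^2,\qquad -6(I_1+I_2),\qquad 6I_3,\qquad -I_4.
\]
The three terms of $\tr_{\Lambda^2}q^2$ are $(n-2)|\Ric|^2+s^2$, $-4|\Ric|^2$ and $|\Rm|^2$.

The Bianchi identity gives $2R_{abcd}Y_{ac}Y_{bd}=\Rm(Y)$. Therefore the two terms of $-\tr_{\Lambda^2}qY^2$ are $(n-4)\Ric(Y)+s|Y|^2$ and $\Rm(Y)-2\Ric(Y)$. It remains to subtract $n-2$ times the traces in $T$, which are $I_1$, $|\Ric|^2$ and $\Ric(Y)$.
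\qed

\section{Parallel Curvature}

In this section $M$ and $M'$ are closed connected manifolds of the same dimension, and $M$ is locally symmetric.

\subsection{The Riemann Curvature}

\begin{theorem}\label{locsym}
Suppose that $M$ and $M'$ have the same invariants $A_k(\mathcal T)$ for $k\le3$ and for all tensor bundles of order at most three. Then $M'$ is locally symmetric.
\end{theorem}

\proof
The first step is due to Patodi \cite{patodi70}. By (\ref{a2}), the invariants $A_2(1)$, $A_2(\mathcal E_1)$ and $A_2(\mathcal E_2)$ are linear combinations of the averages of $s^2$, $|\Ric|^2$ and $|\Rm|^2$. The coefficient vectors are proportional to
\[
(5,-2,2),\qquad(-2,6,-1),\qquad(1,-4,1),
\]
and their determinant is $12$. So these three averages, as well as $\bar s$, agree on $M$ and $M'$. In particular $\overline{s^2}=\bar s^2$ on $M'$, and its scalar curvature is constant.

The terms of (\ref{a30}) and (\ref{a3}) that contain a factor $s$ therefore have equal averages on the two manifolds, and we omit them. We evaluate the other terms by Proposition \ref{traces}. The term $\tr\nabla_aq\nabla_aq$ is obtained from $\tr q^2$ by substituting $\nabla_a\Rm$ for $\Rm$. We then eliminate $I_2$ and $I_5$ by (\ref{rel}). The numbers
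\[
45360A_3(1),\quad 360A_3(\mathcal E_1),\quad 12A_3(\mathcal E_2),\quad
-\tfrac32A_3(\mathcal E_3),\quad -\tfrac18A_3(\mathcal E_4)
\]
become, in this order, the averages of
\begin{align*}
E_0&=-7D_1-6D_2-20D_3-16I_1-8I_3+24I_4,\\
E_1&=D_1-30D_2+8D_3-60I_1+28I_3-3I_4,\\
E_2&=-D_1+16D_2-12D_3+28I_1-16I_3+3I_4,\\
E_3&=2D_3+5I_3,\\
E_4&=I_4.
\end{align*}
These satisfy
\begin{equation}
-75E_0+55E_1+75E_2-188E_3+1740E_4=505D_1+664D_3\,.
\end{equation}
The right side is non-negative and vanishes on $M$. Hence its average vanishes on $M'$, and $D_1=0$ there.
\qed

\subsection{Differential Forms}

\begin{theorem}\label{hodge}
Suppose that $M$ and $M'$ have the same invariants $A_k(\Lambda^pT)$ for $k\le3$ and all $p$. If $M'$ is K\"ahler or has non-negative sectional curvature, then $M'$ is locally symmetric.
\end{theorem}

\proof
As above, $M'$ has constant scalar curvature, and the averages of $|\Ric|^2$, $|\Rm|^2$, $E_0$, $E_1$ and $E_2$ agree. The invariants $A_3(\Lambda^pT)$ also determine the average of the third Lipschitz--Killing curvature \cite{donnelly75}, which is proportional to
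\[
s^3-12s|\Ric|^2+3s|\Rm|^2+16I_1+24I_2-24I_3+4I_4-8I_5
\]
and vanishes identically for $n<6$. By (\ref{rel}) the averages of
\[
E_5=-D_1+12D_2-8D_3+20I_1-14I_3+3I_4
\]
agree as well. Hence
\begin{equation}
E_0-15E_1-53E_2+30E_5=D_1-44D_2+256D_3
\label{indef}
\end{equation}
has average zero on $M'$.

On a K\"ahler manifold $\nabla_kR_{i\bar\jmath}$ is symmetric in $k,i$, and $\nabla_{\bar\jmath}R_{ki}=0$. This gives $D_3=D_2/2$. If instead the sectional curvatures $K_{ab}$ are non-negative, then
\[
I_1-I_2=\sum_{a<b}K_{ab}(r_a-r_b)^2\ge0,
\]
and (\ref{rel}) gives $\overline{D_3}\ge\overline{D_2}$. In both cases $\overline{D_1}=0$.
\qed

\subsection{The Gauge Curvature}

\begin{theorem}\label{gauge}
Let $M'$ be locally isometric to $M$. Let $\mathcal W$ and $\mathcal W'$ be Hermitian bundles with unitary connections over them, and let $\mathcal W$ have parallel curvature. Suppose that $A_k(\mathcal T\otimes\mathcal W)=A_k(\mathcal T\otimes\mathcal W')$ for $k\le3$ and all $\mathcal T$ of order at most two. Then $\mathcal W'$ has parallel curvature.
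\end{theorem}

\proof
The invariants $A_0(\mathcal W)$ and $A_2(\mathcal W)$ determine the rank and $\overline{|\mathcal F|^2}$.

Write $Q=q+f$ with $f=-\frac12\Sigma_{ab}\mathcal F_{ab}$, and apply (\ref{a3}) to $\mathcal E_2\otimes\mathcal W$ and $\mathcal E_3\otimes\mathcal W$. Only terms with at least four generators survive. Those among them that contain $\mathcal F$ are $-180\tr q^2f$ and $-180\tr qf^2$. The first vanishes, because $q^2$ is symmetric and $\Sigma_{ab}$ is skew.

To compute the second, expand $\mathcal F$ in an orthonormal basis of the unitary Lie algebra. By Proposition \ref{traces}, $\tr qf^2$ equals
\[
s|\mathcal F|^2-4\Ric(\mathcal F)+\Rm(\mathcal F)
\qquad\mbox{and}\qquad
2s|\mathcal F|^2+4\Rm(\mathcal F)
\]
in the two cases. So the averages of $\Ric(\mathcal F)$ and $\Rm(\mathcal F)$ are determined. Then (\ref{a3}) for $\mathcal V=\mathcal W$ determines the average of $|\nabla\mathcal F|^2+4|\delta\mathcal F|^2$.
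\qed

\section{Heat Invariants of Symmetric Spaces}

We now identify the symmetric space. We use the standard structure theory of \cite{helgason78} freely.

\subsection{Inversion of the Generating Function}

Let $X=X_0\times X_1\times\dots\times X_r$ be a simply connected symmetric space, with $X_0$ flat and the other factors irreducible and non-flat. Let $V=\RR^n$ be a tangent space, and let $H=H_1\times\dots\times H_r\subset SO(V)$ be the holonomy group. It is compact and connected. In a basis $Y_i$ of its Lie algebra $\mathfrak h$,
\begin{equation}
R_{abcd}=\beta^{ij}(Y_i)_{ab}(Y_j)_{cd}\,,\qquad q=-\beta^{ij}Y_iY_j\,.
\label{beta}
\end{equation}
Here $\beta$ is an invariant non-degenerate form for which the ideals $\mathfrak h_1,\dots,\mathfrak h_r$ are orthogonal. It is positive on the ideals of the compact factors and negative on the others. The invariants $A_k(\mathcal T)$ are universal polynomials in $\Rm$, the same for all closed quotients of $X$.

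Regard the $Y_i$ as left-invariant vector fields on $SO(n)$. For a smooth germ $\varphi$ at the identity define the formal series
\begin{equation}
\Phi_t(\varphi)=\sum_{k\ge0}\frac{t^k}{k!}
\left[(\beta^{ij}Y_iY_j)^k\varphi\right](1)\,.
\end{equation}
By (\ref{q}) its coefficients are universal polynomials in $\Rm$. The $k$-th coefficient depends only on the $2k$-jet of $\varphi$. For a character, $\Phi_t(\chi_{\mathcal T})=\tr_{\mathcal T}e^{-tq}$ is a finite sum of exponentials. Finally, let
\[
\hat A(e^Y)=\det{}_V\left(\frac{\sinh(Y/2)}{Y/2}\right)^{-1/2}.
\]

The next formula is Avramidi's generating function \cite{avramidi07,avramidi09}, written for the operator $L$. For spaces of non-compact type it also follows from Bismut's formula \cite{bismut11}. We include a proof, since the derivation in \cite{avramidi07} is formal.

\begin{proposition}\label{gen}
For every tensor bundle,
\begin{equation}
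\sum_{k\ge0}t^kA_k(\mathcal T)=e^{st/8}\,\Phi_t(\hat A\chi_{\mathcal T})\,.
\label{genf}
\end{equation}
\end{proposition}

\proof
First let $X=G/H$ be of compact type, and let $\chi$ be any character of $H$. The form $\beta$ and the metric of $V$ together give a bi-invariant metric on $G$. On $H$-equivariant functions $L$ is the Laplacian of $G$. So the trace of its heat kernel on the diagonal is $\int_Hp^G_t(h)\chi(h)\,dh$, where $p_t^G$ is the heat kernel of $G$.

Let $K$ be any compact group with a bi-invariant metric of scalar curvature $s_K$. Its heat kernel is $O(t^\infty)$ away from the identity. Near the identity, up to $O(t^\infty)$,
\[
p_t^K(e^Y)=(4\pi t)^{-\frac12\dim K}\,e^{s_Kt/6-|Y|^2/4t}
\det{}_{\mathfrak k}\left(\frac{\sinh(\ad Y/2)}{\ad Y/2}\right)^{-1/2};
\]
see \cite{camporesi90}. Since $\mathfrak g=\mathfrak h\oplus V$, the restriction of $p_t^G$ to $H$ is $(4\pi t)^{-n/2}e^{ct}\hat A\,p^H_t$ to the same accuracy, for some constant $c$.

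As $\int_Hp_t^H\varphi\sim\Phi_t(\varphi)$, this proves (\ref{genf}) with $c$ in place of $s/8$. Now $\hat A=1-\frac1{48}\tr Y^2+\cdots$. The coefficient of $t$ for $\chi=1$ therefore reads $s/6=c+s/24$, so $c=s/8$.

A flat factor changes neither side. In general $\Rm=\sum c_i\Rm_i$, where the $\Rm_i$ are the curvature tensors of the compact forms of the factors and the $c_i$ are real. The coefficients of both sides of (\ref{genf}) are polynomials in the $c_i$. They agree for $c_i>0$, hence identically.
\qed

The factor $\hat A$ is a function on $SO(n)$ that does not depend on $X$. It can therefore be absorbed into the choice of the bundle.

\begin{proposition}\label{invert}
If two symmetric spaces of dimension $n$ have the same invariants $A_k(\mathcal T)$ for all $k$ and $\mathcal T$, then they have the same functions $\Phi_t(\chi_{\mathcal T})$ for all $\mathcal T$.
\end{proposition}

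\proof
The germ $\chi_{\mathcal T}/\hat A$ is invariant under conjugation by $O(n)$. So its Taylor series in $Y=\log h$ is a series in the invariants $\tr Y^{2j}$. Moreover $\tr(h-1)^{2j}$ equals $\tr Y^{2j}$ plus invariants of higher degree.

By induction on the degree, for every $k$ there is a polynomial $\psi$ in the traces $\tr h^j$ with the same $2k$-jet as $\chi_{\mathcal T}/\hat A$. It is a linear combination of tensor characters and does not depend on $X$. Then
\[
\Phi_t(\chi_{\mathcal T})=\Phi_t(\hat A\psi)+O(t^{k+1}).
\]
The right side is determined by (\ref{genf}), because $s=6A_1(1)$. A finite sum of exponentials is determined by its Taylor series.
\qed

\subsection{Weights of the Holonomy Representation}

Fix a Cartan subalgebra $\mathfrak t\subset\mathfrak h$ and a system of positive roots, with half-sum $\rho$ and Weyl group $W$. The form $\beta$ induces a non-degenerate, possibly indefinite, product $\langle\cdot,\cdot\rangle$ on $\mathfrak t^*$. Put
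\[
c(\nu)=\langle\nu,\nu+2\rho\rangle\,,\qquad
d(\nu)=\prod_{\alpha>0}\frac{\langle\nu+\rho,\alpha\rangle}{\langle\rho,\alpha\rangle}\,.
\]

Let $\chi=\sum n_\nu e^{i\nu}$ be a virtual character of $H$. Multiplying by the Weyl denominator shows that $\chi=\sum n_\nu\chi_\nu$, where $\chi_\nu$ is Weyl's quotient of alternating sums; this is the Brauer--Klimyk rule. Each $\chi_\nu$ is zero or, up to sign, an irreducible character on which $q=c(\nu)$. Also $\chi_\nu(1)=d(\nu)$. Hence
\begin{equation}
\Phi_t(\chi)=\sum_\nu n_\nu\,d(\nu)\,e^{-tc(\nu)}\,.
\label{bk}
\end{equation}

Let $P$ be the multiset of non-zero weights of $V\otimes\CC$. It spans $\mathfrak t^*$, because $H$ acts faithfully. We call $(\mathfrak t^*,\langle\cdot,\cdot\rangle,P,\rho)$ the {\it weight datum} of $X$. Note that it does not include the roots. Its automorphism group $S$ is finite, and we set
\[
\tilde d=\frac1{|S|}\sum_{u\in S}d\circ u\,,\qquad\mbox{so that}\quad\tilde d(0)=1\,.
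\]

\begin{proposition}\label{datum}
Two symmetric spaces $X$, $X'$ of the same dimension have the same functions $\Phi_t(\chi_{\mathcal T})$ for all $\mathcal T$ if and only if there is an isomorphism $\iota$ of their weight data with $\tilde d=\tilde d'\circ\iota$.
\end{proposition}

\proof
The function $c$ and the weight multiplicities of a tensor character are $S$-invariant. So $d$ can be replaced by $\tilde d$ in (\ref{bk}), and the condition is sufficient.

For the converse, list all weights $\mu_1,\dots,\mu_n$ of $V\otimes\CC$, including the zero ones. For a permutation $\sigma$ define a surjective linear map
\[
\nu_\sigma:\RR^n\to\mathfrak t^*,\qquad
\nu_\sigma(m)=\sum_jm_j\mu_{\sigma(j)}\,.
\]
For $m\in\NN^n$ the sum $\sum_\sigma e^{i\nu_\sigma(m)}$ is a symmetric polynomial in the eigenvalues. By (\ref{bk}),
\[
\sum_\sigma d(\nu_\sigma(m))\,e^{-tc(\nu_\sigma(m))}
=\sum_\sigma d'(\nu'_\sigma(m))\,e^{-tc'(\nu'_\sigma(m))}\,.
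\]

The exponents $c\circ\nu_\sigma$ and $c'\circ\nu'_\sigma$ form a finite set of polynomials in $m$. The points of $\NN^n$ at which distinct members of this set take distinct values are Zariski dense. At such points we may compare the coefficients of each exponential. With $p=c\circ\nu_{\rm id}$ this gives the polynomial identity
\begin{equation}
\sum_{\sigma:\ c\circ\nu_\sigma=p}d\circ\nu_\sigma
=\sum_{\sigma:\ c'\circ\nu'_\sigma=p}d'\circ\nu'_\sigma\,.
\label{polid}
\end{equation}
At $m=0$ every term equals $1$. So the two sums have the same positive number of terms. After renumbering the $\mu'_j$ we may assume that $c'\circ\nu'_{\rm id}=p$.

The quadratic part of $p$ is $\langle\nu_{\rm id}(m),\nu_{\rm id}(m)\rangle$. By non-degeneracy its radical is $\ker\nu_{\rm id}$, and for the same reason it is $\ker\nu'_{\rm id}$. Thus $\mu_j\mapsto\mu'_j$ defines a linear isometry $\iota$. The linear part of $p$ shows that $\iota\rho=\rho'$.

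The same argument shows that $c\circ\nu_\sigma=p$ exactly when $\nu_\sigma=u\circ\nu_{\rm id}$ for some $u\in S$. Each $u$ arises from the same number of permutations. Dividing (\ref{polid}) by the number of terms gives $\tilde d=\tilde d'\circ\iota$.
\qed

\subsection{Irreducible Spaces}

Recall that an irreducible non-flat symmetric space has $\Ric=\lambda g$ with $\lambda\ne0$, and is of one of two kinds. Either $H$ is semisimple and $V\otimes\CC$ is irreducible, or $X$ is Hermitian. In the second case $V\otimes\CC=V^+\oplus V^-$ is a sum of two dual irreducible representations, on which the center of $\mathfrak h$ acts with opposite non-zero weights.

Join two elements of $P$ if they are not orthogonal. This divides $P$ into {\it components}, each symmetric under $\mu\mapsto-\mu$. A component is called {\it small} if it consists of two weights $\pm e$ of multiplicity one, and {\it large} otherwise.

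A space of constant curvature $\kappa\ne0$ and dimension $m$ has $\lfloor m/2\rfloor$ small components $\pm e_j$, with
\begin{equation}
\langle e_j,e_j\rangle=\kappa\,,\qquad
\rho=\sum_j\left(\frac m2-j\right)e_j\,.
\label{sphere}
\end{equation}

\begin{proposition}\label{conn}
If $X$ is irreducible and not of constant curvature, then $P$ is a single large component.
\end{proposition}

\proof
Passing to the dual space, we may assume that $\langle\cdot,\cdot\rangle$ is positive. If $P$ is a single small component, then $H$ is $SO(2)$ or $SO(3)$ in its defining representation, and the curvature is constant.

Suppose that $P$ has $k\ge2$ components. Let $\mu$ be a highest weight. The extreme weights $\pm W\mu$ span $\mathfrak t^*$, so every component contains one of them. Hence $W$ permutes the components transitively, and each component $C$ is moved to an orthogonal one by some root reflection $s_\alpha$. Since $s_\alpha$ fixes a hyperplane, $C$ spans a line.

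Let $\nu\in C$. An interior point of the $\alpha$-string from $\nu$ to $s_\alpha\nu$ would be a weight orthogonal to neither end, and would join the two components. Therefore $\nu-s_\alpha\nu=\pm\alpha$, which fixes the length of $\nu$. It follows that $P=\{\pm e_1,\dots,\pm e_k\}$, with the $e_j$ orthogonal and of equal length. These weights are extreme, so they have multiplicity one.

By transitivity, the pairs $\{i,j\}$ for which $e_i-e_j$ or $e_i+e_j$ is a root form a connected graph. Change the signs of the $e_j$ along a spanning tree and apply reflections. We find that all the $e_i-e_j$ are roots. On the other hand, every root is a weight of $\Lambda^2V\otimes\CC$, so it has the form $\pm e_i\pm e_j$ or $\pm e_i$. The root system is thus $A_{k-1}$, $D_k$ or $B_k$, and $H$ is $U(k)$, $SO(2k)$ or $SO(2k+1)$ in its defining representation.

In the last two cases the curvature is constant. In the first case $X$ is a complex space form. By (\ref{beta}), $\langle e_1,e_2\rangle$ is then the holomorphic bisectional curvature of two orthogonal complex lines. This is not zero, a contradiction.
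\qed

We shall use the following theorem of Larsen and Pink \cite{larsen90}. Let two connected semisimple subgroups of $GL(n,\CC)$ act irreducibly on $\CC^n$. If their spaces of invariants have equal dimensions in every rational representation of $GL(n,\CC)$, then the subgroups are conjugate.

\begin{proposition}\label{irred}
Let $X$ and $X'$ be irreducible and non-flat. If there is an isomorphism $\iota$ of their weight data with $\tilde d=\tilde d'\circ\iota$, then $X$ and $X'$ are isometric.
\end{proposition}

\proof
Let $z$ be the multiplicity of the zero weight in $V\otimes\CC$. Formula (\ref{bk}) for the tangent bundle reads
\[
ne^{-\lambda t}=z+\sum_{\mu\in P}\tilde d(\mu)e^{-tc(\mu)}\,.
\]
So $ne^{-\lambda t}-n'e^{-\lambda't}$ is constant. Since $\lambda,\lambda'\ne0$, we get $n=n'$ and $\lambda=\lambda'$. By duality we may assume that both spaces are compact.

By Proposition \ref{datum} the two spaces have the same functions $\tr_{\mathcal T}e^{-tq}$. As $\beta$ is now positive, the kernel of $q$ is the space of $H$-invariant tensors. Letting $t\to\infty$, we see that these spaces have equal dimensions for $H$ and $H'$. In particular, taking $\mathcal T=\Lambda^2T$, either both spaces are Hermitian or neither is. We claim that in each case $H$ and $H'$ are conjugate in $GL(n,\CC)$.

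Suppose that they are not Hermitian. Every irreducible rational representation of $GL(n,\CC)$ is a tensor representation times a power of the determinant, and the determinant is trivial on $H$ and $H'$. By the Larsen--Pink theorem the complexifications of $H$ and $H'$ are conjugate. Hence so are their maximal compact subgroups $H$ and $H'$.

Suppose that they are Hermitian. Then $\mathfrak t$ is a Cartan subalgebra of $\mathfrak g=\mathfrak h\oplus V$, and $P$ consists of the roots of $\mathfrak g$ that are not roots of $\mathfrak h$. If $\mu\ne\nu$ lie in $P$ and $\langle\mu,\nu\rangle>0$, then $\mu-\nu$ is a root. It is a root of $\mathfrak h$, since $[V,V]\subset\mathfrak h$.

Conversely, $\mathfrak h\otimes\CC=[V^+,V^-]$. So every root of $\mathfrak h$ is $\mu-\nu$ for two weights of $V^+$. Their sum is not a root, which forces $\langle\mu,\nu\rangle>0$. Thus the weight datum determines the roots of $\mathfrak h$. Consequently $\iota$ comes from an isomorphism of Lie algebras under which the two representations have the same weights. This proves the claim.

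Real orthogonal representations with equivalent complexifications are orthogonally equivalent, so we may assume that $H=H'\subset SO(n)$. Then $\Rm-\Rm'$ is an $H$-invariant curvature tensor with values in $\mathfrak h$. By Cartan's construction it is the curvature tensor of a Riemannian symmetric space. This space is Ricci flat, because $\lambda=\lambda'$, and hence flat. Therefore $\Rm=\Rm'$, and $X$ is isometric to $X'$.
\qed

\subsection{Separation of the de Rham Factors}

\begin{theorem}\label{model}
Two simply connected symmetric spaces of the same dimension that have the same invariants $A_k(\mathcal T)$ for all $k$ and $\mathcal T$ are isometric.
\end{theorem}

\proof
By Propositions \ref{invert} and \ref{datum} there is an isomorphism $\iota$ of the weight data with $\tilde d=\tilde d'\circ\iota$. It maps small components to small ones and large components to large ones. Weights of different factors are orthogonal. By Proposition \ref{conn}, the small components come from the factors of non-zero constant curvature, and the large components correspond bijectively to the other irreducible factors.

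Consider first the small components $\pm e$ with a given value $\langle e,e\rangle=\kappa$. By (\ref{sphere}), the multiset of numbers $|\langle e,\rho\rangle/\kappa|$ is a union of strings
\[
\tfrac m2-1,\quad\tfrac m2-2,\quad\dots,\quad\tfrac m2-\lfloor\tfrac m2\rfloor,
\]
one for each factor of curvature $\kappa$ and dimension $m$. The largest element of the multiset gives the largest $m$. Removing its string and repeating, we recover all these dimensions. So $X$ and $X'$ have the same factors of non-zero constant curvature.

Now fix an isomorphism class of weight data with one large component. Let $X_1,\dots,X_k$ be the factors of $X$ whose data lie in this class, and identify these data with one another. The space $X'$ has the same number of such factors.

The group $S$ preserves $\mathfrak t_1^*\oplus\dots\oplus\mathfrak t_k^*$. It acts there through all permutations of the summands and all automorphisms of each datum. The polynomial $d$ is the product of the polynomials $d_i$ of all the factors, and $d_i(0)=1$. Hence on this subspace
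\begin{equation}
\tilde d(x_1,\dots,x_k)=\frac1{k!}\sum_{\sigma}\prod_{i=1}^k\tilde d_i(x_{\sigma(i)})\,.
\end{equation}

Let $\mathcal P$ be the vector space of polynomials on $\mathfrak t_1^*$. The right side is the product of the vectors $\tilde d_1,\dots,\tilde d_k\in\mathcal P$ in the symmetric algebra of $\mathcal P$. That algebra has unique factorization, so the product determines the $\tilde d_i$ up to order and scalar multiples. The scalars are fixed by $\tilde d_i(0)=1$.

After reordering we therefore have $\tilde d_i=\tilde d'_i$, and $X_i$ is isometric to $X'_i$ by Proposition \ref{irred}. Thus all non-flat factors agree. The flat factors then agree by dimension.
\qed

\begin{theorem}\label{main}
Let $M$ be a closed connected locally symmetric space, and let $M'$ be any closed connected Riemannian manifold of the same dimension $n$.
\begin{enumerate}
\item The universal covers of $M$ and $M'$ are isometric if and only if the heat invariants $A_k(\mathcal T)$ of their Lichnerowicz Laplacians agree for all $k$ and all tensor bundles $\mathcal T$.
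\item It suffices to check a finite set of pairs $(k,\mathcal T)$ that depends only on $n$.
\item If $M$ is simply connected and the Lichnerowicz Laplacians of $M$ and $M'$ are isospectral on all tensor bundles, then $M'$ is isometric to $M$.
\end{enumerate}
\end{theorem}

\proof
If the invariants agree, then $M'$ is locally symmetric by Theorem \ref{locsym}, and the covers are isometric by Theorem \ref{model}. The converse holds because heat invariants are local.

For locally symmetric $M'$, the differences of the invariants of $M$ and $M'$ are universal polynomials in the pair $(\Rm,\Rm')$. By Hilbert's basis theorem the ideal they generate is generated by finitely many of them. These, together with the invariants used in Theorem \ref{locsym}, give the second assertion.

In the third assertion $M'$ is covered by $M$. Since the scalar spectrum determines the volume, the covering has degree one.
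\qed

{\bf Remarks.}
The Larsen--Pink theorem cannot be applied directly to a product. Dimensions of invariants do not determine a reducible group in general \cite{an13}, and they carry no information about the scales of the factors. Moreover, if compact and non-compact factors are both present, the kernel of $q$ can be larger than the space of invariants. This is why we recover the weight datum first.

The vector $\rho$ is needed in that datum. The unit spheres $S^4$ and $S^2\times S^2$ have the same weights, with the same inner products.

\section{Conclusion}

We have shown that the generating function of \cite{avramidi07,avramidi09}, taken for the Lichnerowicz Laplacian on all tensor bundles, is a complete invariant of a symmetric space, and that no other local geometry on a closed manifold reproduces it.

The work closest to Section 3 is that of Donnelly \cite{donnelly74} and Gilkey \cite{gilkey77}, and the idea of extracting $\int|\nabla\Rm|^2$ from third heat invariants is theirs. Gilkey used convex combinations of the Hodge and Bochner Laplacians, and also recovered the Ricci eigenvalues. Theorem \ref{locsym} is the counterpart of his result for the Lichnerowicz Laplacian. Theorems \ref{hodge} and \ref{gauge} carry the same method over to forms alone and to gauge fields.

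The main new step is Theorem \ref{model}. Pujahari and Satpathy \cite{pujahari26} separate most pairs of classical irreducible spaces of non-compact type, with their standard metrics, by two scalar invariants. Theorem \ref{model} uses more operators, but it covers all symmetric spaces, including exceptional ones and products of mixed type with arbitrary scales. The work of Larsen and Pink was brought into spectral geometry by Sutton \cite{sutton02}, who used it to construct isospectral manifolds.

Our method does not settle the corresponding questions for fewer operators. It says nothing about whether the scalar spectrum determines the round sphere beyond the range $n\le6$ of \cite{tanno73}. The combination (\ref{indef}) is indefinite, so we do not know whether the Hodge spectra detect local symmetry without a further hypothesis. We also do not know whether the order of the tensors in Theorem \ref{main} can be bounded independently of $n$.

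\end{document}
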